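\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\AI}{A_\infty}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\WH}[1]{\widehat{#1}}
\newcommand{\WT}[1]{\widetilde{#1}}
\newcommand{\OL}[1]{\overline{#1}}
\newcommand{\hm}{\widehat{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ob}{\operatorname{Ob}}

\begin{document}

\title[Twisted cyclic $\AI$-algebras over any field]
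{Notes on Kontsevich-Soibelman's theorem\\
for twisted cyclic $\AI$-algebras over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, Kontsevich-Soibelman and Cho-Lee obtain a cyclic minimal model from a non-degenerate (negative) cyclic cohomology class. We prove a theorem over an arbitrary field, for cyclic symmetry twisted by an automorphism of period $r$, of which theirs is the case $r=1$. When $r$ vanishes in the field, a Hochschild class is enough. Thus for every weak Calabi-Yau algebra $A$ in characteristic $p$, the matrix algebra $M_p(A)$ has a minimal model which is strictly cyclic up to an automorphism of order $p$. Over any field, every compact $\AI$-category with a Serre functor is Morita equivalent to one in which Serre duality is strictly cyclic. The conditions on $r$ are sharp. Gapped filtered $\AI$-algebras are also treated.
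\end{abstract}
\maketitle

\section{Introduction}
A cyclic inner product on an $\AI$-algebra is a perfect pairing for which all the operations are invariant under rotation. Kontsevich \cite{K} interpreted it as a constant symplectic form on a formal non-commutative manifold. Quasi-isomorphisms do not preserve such pairings, so one looks for homotopy invariant data which produce them. The basic result is due to Kontsevich and Soibelman, and was made explicit by Cho and Lee.

\begin{theorem}[\cite{KS} Theorem 10.2.2, \cite{CL} Theorem 1.2]\label{thm:KS}
Let $A$ be a weakly unital compact $\AI$-algebra over a field of characteristic zero. A homologically non-degenerate class in the cyclic, or negative cyclic, cohomology of $A$ determines a cyclic minimal model of $A$ up to cyclic isomorphism.
\end{theorem}

Amorim and Tu \cite{AT} extended this to categories and to strict units, and van Garderen \cite{vG} to the analytic setting. These results all need characteristic zero; in positive characteristic the strict and the homotopy notions are understood to differ (see \cite{KS2}, \cite{Li}). They also need the Serre functor to be a shift, and they need a lift of the duality from Hochschild to cyclic cohomology.

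We show that all three requirements can be removed if rotation is allowed to act through a strict automorphism $\sigma$. A \emph{$\sigma$-cyclic inner product} on an $\AI$-category $\CB$ with finite dimensional morphism spaces is a family of perfect pairings $\CB(X,Y)[1]\otimes\CB(Y,\sigma X)[1]\to\kk$ such that
\begin{equation}\label{eq:cyc}
\begin{gathered}
\langle x,y\rangle=-(-1)^{|x|'|y|'}\langle y,\sigma x\rangle,\\
\langle m_n(x_1,\dots,x_n),x_{n+1}\rangle
=(-1)^{K}\langle m_n(x_2,\dots,x_{n+1}),\sigma x_1\rangle .
\end{gathered}
\end{equation}
Here $|x|'=|x|-1$ and $K=|x_1|'(|x_2|'+\dots+|x_{n+1}|')$. It has \emph{dimension $d$} if it pairs degree $i$ with degree $d-i$ before the shift. For $\sigma=1$ this is the usual definition.

Let $r\geq0$ be an integer, with $\ZZ/0=\ZZ$. Let $\CA$ be an $\AI$-category with a strict automorphism $\nu$ satisfying $\nu^r=1$. An \emph{$r$-fold cyclic model} of $(\CA,\nu)$ consists of:
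\begin{itemize}
\item a minimal $\AI$-category $\CB$ with objects $\Ob\CA\times\ZZ/r$;
\item a strict automorphism $\sigma$ of $\CB$ with $\sigma^r=1$ and $\sigma(X,i)=(\nu X,i+1)$, and a $\sigma$-cyclic inner product;
\item a quasi-equivalence $\iota:\CB\to\CA$ with $\iota(X,i)=X$ and $\iota\sigma=\nu\iota$.
\end{itemize}
When $\nu$ is not mentioned, it is the identity. Such a model has a class in a group $HC^\bullet_{(r)}(\CA,\nu)$, obtained from Tsygan's bicomplex by making the norm map go round the circle $r$ times. For $r=1$ these are the usual cyclic minimal models and the usual cyclic cohomology.

\begin{theorem}\label{thm:main}
Let $\kk$ be a field of characteristic $p\geq0$, and suppose that $p=0$ or $p\mid r$. Let $\CA$ be a weakly unital compact $\AI$-category over $\kk$ with a strict automorphism $\nu$ such that $\nu^r=1$. Then every homologically non-degenerate class in $HC^\bullet_{(r)}(\CA,\nu)$ is the class of an $r$-fold cyclic model. Any two models with this class are cyclically isomorphic.

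For every other pair $(p,r)$, the existence statement is false.
\end{theorem}

Theorem \ref{thm:KS} is the case $p=0$, $r=1$, as we explain in section \ref{sec:compare}. At the other extreme, the cyclic lift is not needed at all. Recall that a \emph{weak Calabi-Yau structure} on $A$ is a homologically non-degenerate class in the Hochschild cohomology $H^\bullet(A,A^*)$.

\begin{theorem}\label{thm:weak}
For a field $\kk$ and an integer $r\geq0$, the following are equivalent.
\begin{enumerate}
\item Every weak Calabi-Yau structure on every weakly unital compact $\AI$-algebra over $\kk$ is the Hochschild class of an $r$-fold cyclic model.
\item The image of $r$ in $\kk$ is zero.
\end{enumerate}
\end{theorem}

For $p>0$ we can take $r=p$ and add up the morphism spaces. So if $\phi$ is a weak Calabi-Yau structure on $A$, then $M_p(A)$ has a finite dimensional minimal model on $M_p(H^\bullet(A))$ which satisfies \eqref{eq:cyc} exactly. Here $\sigma$ is conjugation by a cyclic permutation matrix, and
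$\langle a,a'\rangle=\sum_{i,j}\phi(m_2(a_{ij},a'_{j,i+1}))$.

Finally, we drop the Calabi-Yau condition. If the dual bimodule $\CA^*$ is invertible, then $S=-\otimes^{L}_{\CA}\CA^*$ is a Serre functor on perfect modules. This holds for every smooth compact algebra \cite{Sh}.

\begin{theorem}\label{thm:serre}
Let $\CA$ be a weakly unital compact $\AI$-category over any field.
\begin{enumerate}
\item $\CA$ is Morita equivalent to a weakly unital minimal category with a $\sigma$-cyclic inner product, for some $\sigma$, if and only if $\CA^*$ is invertible. One can then take the objects to be $S^iX$, for $X\in\Ob\CA$ and $i\in\ZZ$.
\item Let $p>0$, and let $\CA=A$ be an algebra with $HH^{-i}(A,A)=0$ for $i\gg0$, for instance a smooth one. The model can be taken to be a finite dimensional algebra, with $\sigma$ of finite order and a pairing of dimension $d$, if and only if some positive tensor power of $A^*[-d]$ is quasi-isomorphic to the bimodule $A$.
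\end{enumerate}
\end{theorem}

The mechanism is that a word going from $X$ to $\sigma X$ has few rotational symmetries: their number is prime to $r$ (Lemma \ref{lem:rot}). This replaces the division by the length in the Poincar\'e lemma. The exponentials with which \cite{CL} proves uniqueness are also unavailable, and section \ref{sec:auto} does without them. Section \ref{sec:filter} extends the existence part of Theorem \ref{thm:weak} to the gapped filtered case. The price throughout is that for $r\neq1$ the model is only Morita equivalent to $A$, and $\sigma\neq1$. We claim no uniqueness in Theorem \ref{thm:serre}.

Several ingredients are borrowed. The passage from closed two forms to functions in the commutator space comes from the proof in \cite{KS}. Twisted cyclic complexes appear in \cite{GJ} and \cite{KMT}, and $r$-cyclic objects in \cite{BHM}; Kaledin \cite{Kal} uses the $p$-fold cover in characteristic $p$. Twisted potentials are familiar for Koszul algebras \cite{DV}, \cite{BSW}. Serre functors were lifted to $\AI$-functors in \cite{LM}. For vector bundles on a compact complex manifold, Polishchuk \cite{P} obtained higher products which are cyclic for Serre duality by Hodge theory, and Theorem \ref{thm:serre}(1) is an algebraic counterpart of this.

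\section{$\AI$-categories and twisted cyclic cohomology}
We fix a field $\kk$ of characteristic $p\geq0$. All functionals are homogeneous, and all signs follow the Koszul rule for the shifted degrees.

\subsection{$\AI$-categories}
For a small $\AI$-category $\CA$ put $V(X,Y)=\CA(X,Y)[1]$. A \emph{word} of length $n\geq1$ from $X_0$ to $X_n$ is a tensor $x_1\otimes\dots\otimes x_n$ with $x_j\in V(X_{j-1},X_j)$. The words from $X$ to $Y$ span $B(X,Y)$, on which the operations define the bar differential $\hm$. We call $\CA$ \emph{compact} if each $H^\bullet\CA(X,Y)$ is finite dimensional, \emph{weakly unital} if the category $H^\bullet\CA$ has identities, and \emph{minimal} if $m_1=0$.

A \emph{pre-functor} $f$ is a map on objects with degree zero components $f_n$, $n\geq1$. It induces a map $\WH f$ on words, and it is a functor if $\WH f\hm=\hm\WH f$. A \emph{change of coordinates} is a pre-functor $F$ which fixes the objects and has $F_1=\id$. Then $\WH F^{-1}\hm\WH F$ is again an $\AI$-structure.

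A strict automorphism $\sigma$ has \emph{period $r$} if $\sigma^r=1$. It is \emph{free} of period $r$ if moreover $\ZZ/r$ acts freely on the objects. \emph{Equivariant} means strictly commuting with the given automorphisms.

\begin{lemma}\label{lem:min}
If $\sigma$ is free, there is a minimal $\CH$ with the same objects and a free automorphism of the same period, together with equivariant quasi-isomorphisms $\CH\to\CA$ and $\CA\to\CH$ fixing the objects.
\end{lemma}
\begin{proof}
For one pair $(X,Y)$ in each orbit, contract $\CA(X,Y)$ onto its cohomology. Move these contractions by $\sigma$ to the other pairs. The homotopy transfer formulas \cite{M} have integer coefficients and are natural in the contraction, so their output is equivariant.
\end{proof}

\subsection{Twisted Hochschild cohomology}
Let $\sigma$ be any strict automorphism. Put $C=C(\CA)=\bigoplus_XB(X,\sigma X)$, and let $C_n$ be the part of length $n$. On $C_n$ define
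\[
t(x_1\otimes\dots\otimes x_n)=\pm\,\sigma^{-1}x_n\otimes x_1\otimes\dots\otimes x_{n-1},
\qquad N=1+t+\dots+t^{n-1}.
\]
Thus $t^n=\sigma^{-1}$. The Hochschild differential is
\[
b(x)=\hm(x)+\sum_{1\leq i\leq j<n}\pm\,
m(\sigma^{-1}x_{j+1},\dots,\sigma^{-1}x_n,x_1,\dots,x_i)\otimes x_{i+1}\otimes\dots\otimes x_j .
\]
It is convenient to extend a word to an infinite sequence by $x_{j+n}=\sigma x_j$. For an equivariant pre-functor $f$, define $f_*$ as follows. Cut the sequence into blocks in all $n$-periodic ways, apply $f$ to each block, and read one period starting from the block which contains $x_1$. For a functor this is the usual chain map of Hochschild complexes.

\begin{lemma}\label{lem:id}
We have
\[
f_*(1-t)=(1-t)\WH f,\quad \WH fN=Nf_*,\quad b(1-t)=(1-t)\hm,\quad \hm N=Nb.
\]
\end{lemma}
\begin{proof}
In $f_*-f_*t$, the cuttings with $x_0$ and $x_1$ in one block cancel. The others give $\WH f-t\WH f$. Both $\WH fN$ and $Nf_*$ are the sum over all cuttings, read from each block whose first letter is one of $x_{2-n},\dots,x_1$. For the last two identities take $f=\id+\epsilon m$, with $\epsilon$ of degree $-1$ and $\epsilon^2=0$.
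\end{proof}

The complex $(C,b)$ computes Hochschild homology with coefficients in the bimodule $\CA(-,\sigma-)$. We write $HH^\bullet(\CA,\sigma)$ for the cohomology of its dual. For an algebra and $\sigma=1$ this is $H^\bullet(A,A^*)$. A class $\phi$ defines pairings
\[
H^\bullet\CA(X,Y)\otimes H^\bullet\CA(Y,\sigma X)\to\kk,\qquad x\otimes y\mapsto\phi(m_2(x,y)),
\]
and it is \emph{homologically non-degenerate} if they are all perfect.

\subsection{$r$-fold cyclic cohomology}
Let $\sigma$ have period $r\geq1$. On $C_n$ put
\[
N_r=1+t+\dots+t^{nr-1}=N(1+\sigma+\dots+\sigma^{r-1}).
\]
By Lemma \ref{lem:id} we have a bicomplex
\begin{equation}\label{eq:tsygan}
(C,b)\xleftarrow{\;1-t\;}(C,-\hm)\xleftarrow{\;N_r\;}(C,b)\xleftarrow{\;1-t\;}(C,-\hm)\xleftarrow{\;N_r\;}\cdots.
\end{equation}
For $r=0$ we keep only the first two columns. Let $CC_{(r)}$ be the direct sum total complex, and $HC^\bullet_{(r)}(\CA,\sigma)$ the cohomology of its dual. Restriction to the first column takes a class to its \emph{Hochschild class}, and non-degeneracy refers to the latter.

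\begin{lemma}\label{lem:inv}
For weakly unital categories the following hold.
\begin{enumerate}
\item Each $(B(X,Y),\hm)$ is acyclic. Hence $HC^\bullet_{(0)}=HH^\bullet$.
\item An equivariant quasi-equivalence induces isomorphisms on $HH^\bullet$ and on $HC^\bullet_{(r)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The length filtration is exhaustive and bounded below. It reduces the claims about $(C,\hm)$ and $(C,b)$ to the unital graded category $H^\bullet\CA$. There the bar complex is contracted by inserting an identity, and Hochschild homology with coefficients is invariant under equivalences. The maps $f_*$ and $\WH f$ on alternate columns form a map of bicomplexes. Filtering by columns gives the claim for $HC^\bullet_{(r)}$.
\end{proof}

\section{Twisted cyclic inner products and their homotopy notions}
In this section $\CA$ is weakly unital and $\sigma$ is free of period $r$. We call $r$ \emph{admissible} if $p=0$ or $p\mid r$.

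\subsection{Homotopy inner products}
Let $\OL C=C/(1-\sigma)C$ and $C^\lambda=C/(1-t)C$.

\begin{definition}
$\CI=\CI(\CA)$ is the complex of functionals $\mu$ on $\OL C$ with $\mu N=0$. Its differential is $\mu\mapsto\mu\hm$, and its cohomology is written $HI(\CA)$.
\end{definition}

By Lemma \ref{lem:id} this is a complex, and $f^*\mu=\mu\WH f$ belongs to $\CI$ for every equivariant pre-functor $f$. We write $\mu_n$ for the restriction of $\mu$ to length $n$. Note that $\mu_1=0$.

A functional $\omega$ supported in length two lies in $\CI$ if and only if $\omega t=-\omega$. This is the first line of \eqref{eq:cyc}. Given that, the second line says
\[
\omega(m_n(x_1,\dots,x_n),x_{n+1})+(-1)^{|x_1|'}\omega(x_1,m_n(x_2,\dots,x_{n+1}))=0,
\]
that is, $\omega\hm=0$. So a $\sigma$-cyclic inner product is a cocycle of $\CI$ which is supported in length two and is perfect. Following Kajiura \cite{Kaj}, an equivariant isomorphism $f$ is called \emph{cyclic} if $f^*\omega'=\omega$.

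Since $\sigma$ is free, $(\OL C,\hm)$ is a direct sum of complexes $B(X,\sigma X)$, and so it is acyclic. A cocycle $\mu\in\CI$ can therefore be written $\mu=g\hm$, with $g$ a functional on $\OL C$. Then $gN$ is $t$-invariant, and $gNb=\mu N=0$. Placed in the first column of \eqref{eq:tsygan}, it defines
\[
\kappa:HI(\CA)\to HC^\bullet_{(r)}(\CA,\sigma),\qquad \kappa[\mu]=[gN].
\]
By Lemma \ref{lem:id}, $\kappa$ is well defined and commutes with pull-back. On $m_1$-cocycles we have $\mu(x\otimes y)=g(m_2(x,y))$. So the pairing of $\kappa[\mu]$ is the one induced by $\mu_2$.

\begin{definition}
The \emph{class} of an $r$-fold cyclic model $(\CB,\sigma,\omega,\iota)$ of $(\CA,\nu)$ is $(\iota^*)^{-1}\kappa[\omega]\in HC^\bullet_{(r)}(\CA,\nu)$.
\end{definition}
This definition makes sense for all $r$, admissible or not.

\subsection{Rotations}
The group $\ZZ/nr$ acts on the complex $(C_n,\hm_1)$ through $t$.

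\begin{lemma}\label{lem:rot}
If $r$ is admissible, then $C_n$ is a direct sum of complexes induced from finite subgroups of $\ZZ/nr$ whose order is invertible in $\kk$. In particular it is a projective $\kk[\ZZ/nr]$-module.
\end{lemma}
\begin{proof}
$C_n$ is the sum of the complexes $V(X_0,X_1)\otimes\dots\otimes V(X_{n-1},X_n)$, over the sequences of objects $(X_j)_{j\in\ZZ}$ with $X_{j+n}=\sigma X_j$. The operator $t$ permutes the summands by shifting the sequence. Let $\Gamma$ be the stabilizer of a sequence. Since $t^n=\sigma^{-1}$ and $\sigma$ is free, $\Gamma$ meets the subgroup generated by $t^n$ trivially.

If $r=0$, this forces $\Gamma=0$, since two non-zero subgroups of $\ZZ$ always meet. If $r\geq1$, then $t^n$ generates a subgroup of order $r$. Subgroups of a finite cyclic group with trivial intersection have coprime orders. So $|\Gamma|$ is prime to $r$, and hence invertible in $\kk$.
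\end{proof}

\begin{prop}\label{prop:kappa}
Let $r$ be admissible. Then every element of $\CI$ has the form $\alpha(1-t)$ for a functional $\alpha$ on $\OL C$, and $\kappa$ is bijective.
\end{prop}
\begin{proof}
By Lemma \ref{lem:rot}, $\OL C_n$ is a projective $\kk[\ZZ/n]$-module. So on $\OL C$ we have $\ker(1-t)=\operatorname{im}N$ and $\ker N=\operatorname{im}(1-t)$. The first equality gives the first claim. The second gives an exact sequence of complexes
\begin{equation}\label{eq:ses}
0\to\CI\to(\OL C,\hm)^*\xrightarrow{\;g\mapsto gN\;}(C^\lambda,b)^*\to0 .
\end{equation}
The middle term is acyclic. So $[\mu]\mapsto[gN]$ identifies $HI(\CA)$ with the cohomology of $(C^\lambda)^*$.

It remains to see that $CC_{(r)}\to C^\lambda$ is a quasi-isomorphism. Filter by length. The $n$-th graded piece of $CC_{(r)}$ is the standard complex for the homology of $\ZZ/nr$ with coefficients in $(C_n,\hm_1)$. The group algebras of the subgroups in Lemma \ref{lem:rot} are semisimple. Hence $C_n$ is equivariantly the sum of a contractible complex and of shifted projective modules. For both of these, group homology is computed by the coinvariants.
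\end{proof}

\section{Darboux theorem}\label{sec:darboux}
In this section and the next, $\sigma$ is free of admissible period $r$. For a map $h$ from words of length $n-1$ to letters, let $\WH h$ be the associated coderivation. If $\omega$ is supported in length two, then $\omega\WH h=\omega(h\otimes1+1\otimes h)$.

\begin{lemma}\label{lem:solve}
Suppose that the spaces $V(X,Y)$ are finite dimensional, and that $\omega\in\CI$ is supported in length two and is perfect. For every $\xi\in\CI$ supported in length $n\geq2$, there is an equivariant $h$ of arity $n-1$ and degree $\deg\xi-\deg\omega$ with $\omega\WH h=\xi$.
\end{lemma}
\begin{proof}
Write $\xi=\alpha(1-t)$ with $\alpha$ invariant under $\sigma$. Since $\omega$ is perfect, the equation $\omega(1\otimes h)=\alpha$ has a unique solution $h$. By uniqueness $h$ is equivariant. Then
\[
\omega(h\otimes1)=-\omega t(h\otimes1)=-\omega(1\otimes h)t=-\alpha t .\qedhere
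\]
\end{proof}

\begin{prop}\label{prop:darboux}
Suppose that the spaces $V(X,Y)$ are finite dimensional. Let $\mu\in\CI$ be such that $\omega=\mu_2$ is perfect. Then $F^*\mu=\omega$ for some equivariant change of coordinates $F$.
\end{prop}
\begin{proof}
Suppose that $\mu-\omega$ vanishes in lengths less than $n$, where $n\geq3$. Choose $h$ with $\omega\WH h=-\mu_n$. Let $F^{(n)}$ have the two components $\id$ and $h$. Then $(F^{(n)})^*\mu$ lies in $\CI$ and agrees with $\omega$ in lengths at most $n$. Repeat with this functional. The composite $F^{(3)}F^{(4)}\cdots$ stabilizes in each arity, and it is the required $F$.
\end{proof}

\begin{theorem}\label{thm:free}
Let $\CA$ be weakly unital and compact, and let $\phi\in HC^\bullet_{(r)}(\CA,\sigma)$ be homologically non-degenerate. There are a minimal $\CB$ with the same objects, a $\sigma$-cyclic inner product $\omega$ on $\CB$, and an equivariant quasi-isomorphism $\iota:\CB\to\CA$ with $\iota^*\phi=\kappa[\omega]$. In fact, $\iota^*\mu=\omega$ can be arranged for any given cocycle $\mu$ with $\kappa[\mu]=\phi$.
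\end{theorem}
\begin{proof}
Such a cocycle $\mu$ exists by Proposition \ref{prop:kappa}. Take $i:\CH\to\CA$ from Lemma \ref{lem:min}. The length two part $\omega$ of $i^*\mu$ is the pairing of $\phi$, so it is perfect. Choose $F$ with $F^*i^*\mu=\omega$. Let $\CB$ be $\CH$ with the structure $\WH F^{-1}\hm\WH F$, and put $\iota=iF$. Then $\iota$ is a functor, so $\omega=\iota^*\mu$ is a cocycle.
\end{proof}

\section{Construction of an automorphism}\label{sec:auto}
We now show that cohomologous cocycles lead to the same model. As in \cite{CL}, the point is to move the form while keeping the $\AI$-structure fixed. We use a path object in place of the flow of a vector field.

\begin{prop}\label{prop:auto}
Let $\CB$ be minimal and weakly unital, with a $\sigma$-cyclic inner product $\omega$. For every $\eta\in\CI(\CB)$ with $\deg\eta=\deg\omega-1$, there is an equivariant $\AI$-automorphism $F$ of $\CB$, fixing the objects and with $F_1=\id$, such that $F^*(\omega+\eta\hm)=\omega$.
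\end{prop}
\begin{proof}
\emph{Step 1: the path object.} Let $L(X,Y)$ consist of two copies $y^0,y^1$ of each $y\in V(X,Y)$, in shifted degrees $|y|'$ and $|y|'+1$, with $m_1y^0=y^1$. Let $\CP$ have the objects of $\CB$ and shifted morphism spaces $V\oplus L$. Its operations $m_n$, $n\geq2$, are those of $\CB$, and vanish if an input lies in $L$. The inclusion $j:\CB\to\CP$ and the projection $e_0:\CP\to\CB$ are strict equivariant quasi-isomorphisms.

There is an equivariant functor $e_1:\CP\to\CB$ with $e_1j=\id$ and linear part
\[
x\mapsto x,\qquad y^0\mapsto y,\qquad y^1\mapsto0 .
\]
Indeed, this linear part is a chain map, as $\CB$ is minimal. Suppose the components of arity less than $n$ have been chosen. The functor equation in arity $n$ asks for a primitive of a map which is closed for $\hm_1$ (\cite{LH}, Appendix B). This map is equivariant and vanishes on words from $\CB$. The complex of all such maps is acyclic, since $L$ is contractible and $\sigma$ is free.

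\emph{Step 2: a primitive.} Put $\mu=\omega+\eta\hm$. By minimality $\mu_2=\omega$. The map $j^*:\CI(\CP)\to\CI(\CB)$ is split by $e_0^*$. It is a quasi-isomorphism by Lemma \ref{lem:inv} and Proposition \ref{prop:kappa}. So its kernel is acyclic, and
\[
e_1^*\mu-e_0^*\mu=\zeta\hm\qquad\text{for some }\zeta\in\CI(\CP)\text{ with }j^*\zeta=0 .
\]
Evaluating on $y^0\otimes x$, on $x\otimes y^0$ and on $y^0\otimes z^1$, we find
\begin{equation}\label{eq:zeta}
\zeta(y^1,x)=\omega(y,x),\qquad
\zeta(x,y^1)=(-1)^{|x|'}\omega(x,y),\qquad
\zeta(y^1,z^1)=0 .
\end{equation}

\emph{Step 3: raising the length.} Suppose that $\eta$ vanishes in lengths less than $n$, where $n\geq2$. By Lemma \ref{lem:solve}, choose $h$ of arity $n-1$ and degree $-1$ with $\omega\WH h=-\eta_n$. Define $s:\CB\to\CP$ to be $j$ plus the map
\[
w\longmapsto h(w)^1+h(\hm w)^0
\]
from words to $L$. This map commutes with the differentials, so $s$ is an equivariant functor, and $e_0s=\id$. Put $F^{(n)}=e_1s$. Then
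\[
(F^{(n)})^*\mu=\mu+(s^*\zeta)\hm=\omega+(\eta+s^*\zeta)\hm .
\]

As $j^*\zeta=0$, each term of $s^*\zeta$ involves a letter from $L$. A letter $h(w)^1$ uses $n-1$ inputs. A letter $h(\hm w)^0$ uses at least $n$, by minimality. Hence only $\zeta_2$ contributes in lengths at most $n$, and by \eqref{eq:zeta} its contribution is $\omega\WH h=-\eta_n$. So $\eta+s^*\zeta$ is an element of $\CI$ which vanishes in lengths at most $n$.

The same count shows that $F^{(n)}$ agrees with the identity in arities less than $n$, because the linear part of $e_1$ kills $h(w)^1$. We now repeat Steps 2 and 3 with $\eta+s^*\zeta$ in place of $\eta$. The composite $F^{(2)}F^{(3)}\cdots$ stabilizes in each arity and has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\CA^{(r)}$ have objects $\Ob\CA\times\ZZ/r$. The morphisms from $(X,i)$ to $(Y,j)$ are $\CA(X,Y)$, with the operations of $\CA$. Let $\sigma$ send $(X,i)$ to $(\nu X,i+1)$ and act by $\nu$ on morphisms. It is free of period $r$. The projection $\pi:\CA^{(r)}\to\CA$ is an equivariant quasi-equivalence. Theorem \ref{thm:free}, applied to the pull-back of the class by $\pi$, gives a model.

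Let $(\CB,\omega,\iota)$ and $(\CB',\omega',\iota')$ be models with the same class. Lift $\iota$ and $\iota'$ to equivariant quasi-isomorphisms $\WT\iota$, $\WT\iota'$ into $\CA^{(r)}$ which fix the objects. Take $q:\CA^{(r)}\to\CH$ from Lemma \ref{lem:min}. Then $q\WT\iota$ and $q\WT\iota'$ are isomorphisms, since their sources and targets are minimal. Put $f=(q\WT\iota')^{-1}q\WT\iota$. On cohomology $f^*=\WT\iota^*(\WT\iota'^*)^{-1}$, so $\kappa[f^*\omega']=\kappa[\omega]$. As $\kappa$ is injective, $f^*\omega'=\omega+\eta\hm$ for some $\eta\in\CI$. With $F$ from Proposition \ref{prop:auto}, $fF$ is a cyclic isomorphism.

The last assertion of the theorem is Example \ref{ex:p} below.
\end{proof}

\section{Hochschild classes and Serre functors}
\subsection{Weak Calabi-Yau structures}
\begin{prop}\label{prop:lift}
Let $\CA$ be weakly unital, with a strict automorphism $\nu$. Suppose either that $r=0$, or that $p>0$ and there is an $M\geq1$ with $\nu^M=1$ and $pM\mid r$. Then $HC^\bullet_{(r)}(\CA,\nu)\to HH^\bullet(\CA,\nu)$ is surjective.
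\end{prop}
\begin{proof}
The case $r=0$ is Lemma \ref{lem:inv}(1). Otherwise $t^{nM}=1$ on $C_n$, so $N_r=(r/M)N_M=0$. Thus $CC_{(r)}$ is a direct sum of shifted copies of the two column complex $CC_{(0)}$. The first copy is quasi-isomorphic to $(C,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
If $r$ is zero in $\kk$, then it is admissible. Lift the Hochschild class by Proposition \ref{prop:lift} with $\nu=1$ and $M=1$, and apply Theorem \ref{thm:main}. The converse is Example \ref{ex:weak} below.
\end{proof}

\subsection{Serre functors}
By the Yoneda embedding we may assume that $\CA$ is a dg category. We use the Morita invariance of Hochschild homology with coefficients (see \cite{Ke} for dg Morita theory). We also use the following standard observation. Evaluation on identities is a Hochschild cocycle with coefficients in $\CA^*$. So a quasi-isomorphism of bimodules $\CA(-,\sigma-)\simeq\CA^*[-d]$ gives a homologically non-degenerate class in $HH^\bullet(\CA,\sigma)$.

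\begin{proof}[Proof of Theorem \ref{thm:serre}(1)]
A $\sigma$-cyclic inner product of dimension $d$ on $\CB$ is a strict isomorphism of bimodules $\CB(-,\sigma-)\cong\CB^*[-d]$. So $\CB^*$ is invertible, and this property is Morita invariant.

Conversely, let $P\to\CA^*$ be a cofibrant bimodule resolution, and put $S=-\otimes_\CA P$. Choose a small dg category $\CD$ of cofibrant perfect modules which contains the representable ones, meets every quasi-isomorphism class, and is preserved by $S$. Then $S:\CD\to\CD$ is a dg functor and a quasi-equivalence. Define a dg category $\CE$ with objects $\Ob\CD\times\ZZ$ by
\[
\CE\big((U,i),(W,j)\big)=\varinjlim_{l\gg0}\CD(S^{l+i}U,S^{l+j}W),
\]
where the transition maps are given by $S$. Reindexing the limit gives a strict automorphism $\sigma(U,i)=(U,i+1)$, which is free of period $0$.

The transition maps are quasi-isomorphisms, and $(U,i+1)\cong(SU,i)$. Hence $U\mapsto(U,0)$ is a quasi-equivalence $\CD\to\CE$. Under it, the bimodule $\CE(-,\sigma-)$ corresponds to $\CD(-,S-)$. The latter is the dual bimodule of $\CD$, since its restriction to representable modules is $P\simeq\CA^*$. We obtain a homologically non-degenerate class in $HH^\bullet(\CE,\sigma)=HC^\bullet_{(0)}(\CE,\sigma)$.

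Restrict this class to the full subcategory of the objects $(U,i)$ with $U$ representable. This subcategory is compact and Morita equivalent to $\CA$. Now apply Theorem \ref{thm:free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:serre}(2)]
The condition is necessary, since $B^*[-d]\cong B(-,\sigma-)$ for a model $B$.

For the converse, let $\CD$ be the dg category of perfect $A$-modules. Let $Z$ be the classifying space of its derived automorphisms. By To\"en \cite{T}, $\pi_1Z$ is the group of invertible bimodules, $\pi_2Z=HH^0(A,A)^\times$, and $\pi_jZ=HH^{2-j}(A,A)$ for $j\geq3$. So only finitely many homotopy groups of $Z$ are non-zero. By hypothesis there is a homomorphism $\ZZ/M\to\pi_1Z$, for some $M\geq1$, sending $1$ to $A^*[-d]$.

We lift it through the Postnikov tower of $Z$, enlarging $M$ on the way. Each obstruction lies in a group $H^q(\ZZ/M,\Pi)$ with $q\geq3$, and we claim that inflation to $\ZZ/M^2$ kills this group. On the periodic complexes, inflation is multiplication by $M^{\lfloor q/2\rfloor}$. Let $\gamma$ be the generator and $c$ a cocycle. For odd $q$, the norm of $c$ is zero, so $Mc\in(1-\gamma)\Pi$. For even $q\geq4$, $c$ is invariant, so $M^2c$ is the norm of $c$ for $\ZZ/M^2$. This proves the claim. After finitely many steps we have a map $B(\ZZ/M)\to Z$.

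Homotopy coherent diagrams in a combinatorial model category can be made strict (\cite{Lu}, Proposition 1.3.4.25). So, after replacing $\CD$ by a quasi-equivalent dg category, there is a strict automorphism $\nu$ with $\nu^M=1$ and $\CD(-,\nu-)\simeq\CD^*[-d]$. Restrict the resulting Hochschild class to the finite $\nu$-orbit of a generator. Proposition \ref{prop:lift} and Theorem \ref{thm:main}, with $r=pM$, give a model with finitely many objects. The direct sum of its morphism spaces is the required algebra.
\end{proof}

\section{A connection to the results of Kontsevich-Soibelman and Cho-Lee}\label{sec:compare}
Let $p=0$, $r=1$ and $\nu=1$. Then \eqref{eq:tsygan} is Tsygan's bicomplex, and Theorem \ref{thm:main} is the statement of \cite{KS}.

To recover the statement of \cite{CL}, let $\phi_0$ be the leading term of a negative cyclic cocycle, viewed as a functional on $C$. Then $\phi_0b$ is $t$-invariant, so $\mu=\phi_0(t-1)$ is a cocycle of $\CI$. Its class depends only on the negative cyclic class. In the notation of \cite{CL},
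\[
\mu(x_1\otimes\dots\otimes x_n)=\WT{\phi_0}(\underline{x_1},x_2,\dots,x_{n-1})(x_n).
\]
The maps $\phi_0\mapsto\WT{\phi_0}$ and $\phi_0\mapsto\mu$ commute with pull-back and have the same kernel, the $t$-invariant cochains (\cite{AT}, section 2). So the equation $\iota^*\mu=\omega$ of Theorem \ref{thm:free} is the commutative square of \cite{CL}, Theorem 1.2. Proposition \ref{prop:auto} gives its independence of the cocycle.

Two examples show that our conditions on $r$ cannot be relaxed. In both, $m_2(a,a')=(-1)^{|a|}aa'$ and the other operations vanish.

\begin{example}\label{ex:p}
Let $p>0$ and $p\nmid r$. Take $A=\kk[\theta]/(\theta^2)$ with $|\theta|=1$. Put $\tau(\theta^{\otimes n})=1$ for all $n\geq1$, and let $\tau$ vanish on basis words containing $1$. This is a $t$-invariant Hochschild cocycle, and it is homologically non-degenerate. So it defines a non-degenerate class in $HC^\bullet_{(r)}$.

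Suppose that this is the class of an $r$-fold cyclic model $\CB$. Since $A$ is minimal, $\WT\iota:\CB\to A^{(r)}$ is an isomorphism. So the Hochschild cocycle $\pi^*\tau$ is cohomologous to one of the form $gN$. Let $z\in C_p(A^{(r)})$ be the sum of the $r^p$ words all of whose letters are $\theta$. Then $bz=0$ and $tz=z$. Hence $gN(z)=p\,g(z)=0$, whereas $\pi^*\tau(z)=r^p\neq0$. This is a contradiction.
\end{example}

\begin{example}\label{ex:weak}
Let $r$ be non-zero in $\kk$. Take $A=\kk[x]/(x^2)\otimes\kk[y]/(y^2)$ with $|x|=0$ and $|y|=-1$. Let $\phi$ take the value $1$ on the letter $xy$ and on the word $1\otimes x$, and $0$ on the other basis words. It is a Hochschild cocycle. Indeed $b$ vanishes in length two, and $1\otimes x$ has coefficient zero in the boundaries of $1\otimes1\otimes x$, $1\otimes x\otimes1$ and $x\otimes1\otimes1$, the only words which could produce it. Its pairing is perfect, so $\phi$ is a weak Calabi-Yau structure.

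In \eqref{eq:tsygan}, place $r(1\otimes x)$ in the second column and $x$ in the third. The total boundary of their sum is $r(1\otimes x+x\otimes1)$, in the first column. The value of $\phi$ on this cycle is $r\neq0$. So $[\phi]$ does not lift to $HC^\bullet_{(r)}$, and it is not the Hochschild class of an $r$-fold cyclic model.
\end{example}

\section{Gapped filtered cases}\label{sec:filter}
We follow \cite{FOOO} and \cite{CL}, section 9, with $\ZZ/2$-gradings, but the field $\kk$ is now arbitrary. Fix a discrete submonoid $G\subset\RR_{\geq0}$. A map or a cochain is \emph{gapped} if it is a formal sum $\sum_{\lambda\in G}T^\lambda\xi_\lambda$ with coefficients defined over $\kk$. Its \emph{reduction} is $\xi_0$. A gapped filtered $\AI$-algebra may have a curvature $m_0$, whose reduction is zero.

\begin{theorem}\label{thm:filter}
Suppose that $r$ is zero in $\kk$. Let $A$ be a gapped filtered $\AI$-algebra with weakly unital compact reduction. Let $\phi$ be a gapped Hochschild cocycle with homologically non-degenerate reduction. Then $[\phi]$ is the Hochschild class of a gapped filtered $r$-fold cyclic model. The model has minimal reduction, and its inner product has coefficients in $\kk$.
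\end{theorem}
\begin{proof}
Pulling back to a canonical model (\cite{FOOO}, Theorem 5.4.2), we may assume that the reduction of $A$ is minimal. Form $A^{(r)}$, with curvature $m_0$ at each object. Since $r\neq1$, there is no empty word from an object $X$ to $\sigma X$. Lemma \ref{lem:id} holds with the same proof, empty blocks being allowed. In particular $\CI$ is still a complex.

A complex of gapped cochains with acyclic reduction is acyclic, by induction on the energy $\lambda$. Applying this to cones, the quasi-isomorphisms of Lemma \ref{lem:inv} and Proposition \ref{prop:kappa} hold for gapped cochains. The sequence \eqref{eq:ses} is exact coefficient by coefficient. As in Proposition \ref{prop:lift}, $\phi$ extends to a gapped cocycle on $CC_{(r)}(A)$. So there is a gapped cocycle
\[
\mu=\sum_{n\geq2,\ \lambda\in G}T^\lambda\mu_{n,\lambda}\in\CI(A^{(r)})
\]
such that $\kappa[\mu]$ has Hochschild class $\pi^*[\phi]$. Its leading term $\omega=\mu_{2,0}$ is perfect.

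Give $T^\lambda\mu_{n,\lambda}$ the weight $n-2+\lambda$. Only finitely many pairs $(n,\lambda)$ have weight below any bound, and $\omega$ is the only term of weight zero. Let $w>0$ be the least weight in $\mu-\omega$. For each term of weight $w$, use Lemma \ref{lem:solve} to solve $\omega\WH h_{n,\lambda}=-\mu_{n,\lambda}$. Pull $\mu$ back by the pre-functor $\id+\sum T^\lambda h_{n,\lambda}$, which is invertible and has no component of arity zero. This cancels the terms of weight $w$, and creates only terms of weight greater than $w$.

The composite of these pre-functors stabilizes in each arity and energy. It is a gapped equivariant invertible pre-functor $F$ with $F^*\mu=\omega$. The required model is $A^{(r)}$ with the structure $\WH F^{-1}\hm\WH F$, the inner product $\omega$, and $\iota=\pi F$.
\end{proof}

\end{document}
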